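\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 10in}]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Sone}{\mathbb S^{1}}
\newcommand{\hF}{\widehat F}
\newcommand{\bH}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Mixing Rates for Doubly Intermittent Skew Products\\ with Singularities and Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mixing rate of the doubly intermittent skew products of Luzzatto and Rizwanullah, within a larger class which allows critical points, neutral exponents of any size, and any $C^2$ expanding base. The deciding parameter $\beta^*$ pairs the \emph{smallest} neutral exponent with the \emph{largest} exponent at the discontinuity. The absolutely continuous invariant measure is finite if and only if $\beta^*<1$. For $0<\beta^*<1$ we find the leading term of the correlations of H\"older observables, whose generic order is $(\sqrt{\log n}/n)^{1/\beta^*-1}$. For $\beta^*=0$ correlations are $O(\exp(-cn^{2/3}))$, and the exponent $2/3$ is optimal. We also obtain Gaussian and stable limit laws.
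\end{abstract}

\section{Introduction and Statement of Results}

A skew product $\hF(\omega,x)=(F(\omega),T_\omega(x))$ over an expanding circle map is both a two-dimensional dynamical system and a model for random compositions $T^n_\omega=T_{F^{n-1}\omega}\circ\dots\circ T_\omega$ of interval maps. When the maps $T_\omega$ have neutral fixed points whose order changes with $\omega$, a basic problem is to decide which of them set the rate of mixing.

Luzzatto and Rizwanullah \cite{LR26} considered fibre maps with two neutral fixed points and a singular discontinuity. They constructed an absolutely continuous invariant probability measure and bounded its correlations in terms of the slowest fibre maps. They asked for the true rate, and conjectured that their theorems persist, under certain restrictions, in the presence of critical points. Here we compute the leading term of the correlations, for fibre maps with singularities and critical points of any order.

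Section \ref{sec:def} introduces the maps and Section \ref{sec:results} contains the theorems. Earlier work is discussed in Section \ref{sec:context}. In Section \ref{sec:overview} the theorems are reduced to five propositions, whose proofs occupy the remaining sections.

\subsection{The Class of Skew Products}\label{sec:def}

We write $f\lesssim g$ if $f\le Cg$, $f\asymp g$ if $f\lesssim g\lesssim f$, and $f\sim g$ if $f/g\to1$. The positive constants $c,C$ may change from line to line. Let $I=[-1,1]$ and consider $\hF:\Sone\times I\to\Sone\times I$ as above, subject to the following conditions.

\medskip\noindent
\textbf{B1)} $F$ is $C^2$ and $|F'|\ge\theta>1$. Its absolutely continuous invariant probability measure is denoted by $\nu$.

\medskip\noindent
\textbf{B2)} The map $(\omega,x)\mapsto T_\omega(x)$ is $C^2$ on $\Sone\times(-1,0)$ and on $\Sone\times(0,1)$. Each $T_\omega$ sends both intervals onto $(-1,1)$ with positive derivative. Moreover $T_\omega(x)>x$ on $(-1,0)$ and $T_\omega(x)<x$ on $(0,1)$.

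\medskip
For $y,z\in(0,1)$ put
\begin{align*}
B_1(\omega,y)&=T_\omega(-1+y)-(-1+y), & A_1(\omega,z)&=1+T_\omega(z),\\
B_2(\omega,y)&=(1-y)-T_\omega(1-y), & A_2(\omega,z)&=1-T_\omega(-z).
\end{align*}
Thus $B_i$ is the drift away from the fixed point $(-1)^i$, and $A_i$ is the distance from that point at which an orbit lands after passing near $0$.

\medskip\noindent
\textbf{B3)} There are $C^2$ functions $\ell_1,\ell_2:\Sone\to[0,\infty)$ and $k_1,k_2:\Sone\to(0,\infty)$ with the following property. Writing $\ell=\ell_i(\omega)$ and $k=k_{3-i}(\omega)$, we have, uniformly in $\omega$ and in small $y,z>0$,
\begin{gather*}
B_i\asymp y^{1+\ell},\qquad |\partial_yB_i|\lesssim y^{\ell},\qquad
c\,\ell y^{\ell-1}-Cy^{\ell}\le\partial_y^2B_i\le C(\ell y^{\ell-1}+y^\ell),\\
A_i\asymp z^k,\qquad \partial_zA_i\asymp z^{k-1},\qquad |\partial_z^2A_i|\lesssim z^{k-2},\\
|\partial_\omega B_i|+y|\partial_\omega\partial_yB_i|\lesssim y^{1+\ell}|\log y|,\qquad
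|\partial_\omega A_i|+z|\partial_\omega\partial_zA_i|\lesssim z^{k}|\log z|.
\end{gather*}

Let
\[
H_1=\{x>0,\ T_\omega(x)<0\},\qquad H_2=\{x<0,\ T_\omega(x)>0\}.
\]
Let $\sigma$ be the first return time to $H_1\cup H_2$ and let $G=\hF^\sigma$. The map $G$ exchanges $H_1$ and $H_2$.

\medskip\noindent
\textbf{B4)} There is $\lambda>1$ such that the derivative of $G^m$ along the fibres is $\gtrsim\lambda^m$ for all $m\ge1$.

\medskip
We denote this class by $\mathcal G^*$. A map in $\mathcal G^*$ is \emph{regular} if $B_i/y^{1+\ell_i}$ and $A_i/z^{k_{3-i}}$ converge uniformly in $\omega$ as $y,z\to0$.

The class $\mathcal G$ of \cite{LR26} is defined by (B1), (B2), convexity of the left branch, concavity of the right branch, and the normal forms
\begin{equation}\label{eq:normal}
B_i=b_i(\omega)y^{1+\ell_i(\omega)}+\text{remainder},\qquad A_i=a_{3-i}(\omega)z^{k_{3-i}(\omega)}+\text{remainder}
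\end{equation}
on fixed one-sided neighbourhoods $U_{\pm1}$, $U_{\pm0}$ of $\pm1$ and $0$. The coefficients are positive and $C^2$. Each derivative of order at most two of a remainder has the sign of, and at most $\delta$ times the size of, the same derivative of $y^{1+\ell_i}$ or $z^{k_{3-i}}$. This implies (B3). In addition \cite{LR26} requires $\ell_i<1$, $k_i\le1$, $\delta<b_i$, $1+b_i+\delta<\theta$, and a sign condition on third derivatives. We use none of these additional requirements.

\begin{lemma}\label{lem:criteria}
Given (B1)--(B3), condition (B4) follows from the one-step inequality
\begin{equation}\label{eq:hyp}
(1-x^2)\,\partial_xT_\omega(x)>1-T_\omega(x)^2\qquad(\omega\in\Sone,\ 0<|x|<1).
\end{equation}
The following maps satisfy \eqref{eq:hyp} and belong to $\mathcal G^*$:
\begin{enumerate}
\item[(a)] all maps in $\mathcal G$;
\item[(b)] maps satisfying (B1), (B2) and \eqref{eq:normal} with arbitrary $\ell_i\ge0$, $k_i>0$, if $U_{\pm0}\subset[-2/5,2/5]$ and the convexity and concavity of the branches hold outside $U_{\pm0}$;
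\item[(c)] maps satisfying (B1)--(B3) whose branches are $C^3$ with non-positive Schwarzian derivative;
\item[(d)] for any $F$ as in (B1) and any $C^2$ functions $\ell_i\ge0$, $k_i>0$, the regular map given by
\[
T_\omega(x)=x+\frac{(1-x)(1+x)^{1+\ell_1}}{2|x|^{k_1}+(1+x)^{1+\ell_1}}\ \ (x<0),\qquad
T_\omega(x)=x-\frac{(1+x)(1-x)^{1+\ell_2}}{2x^{k_2}+(1-x)^{1+\ell_2}}\ \ (x>0).
\]
\end{enumerate}
\end{lemma}

\begin{remark}\label{rem:B4}
The convexity assumed in \cite{LR26} rules out critical points ($k_i>1$), so it has to be relaxed in the conjecture made there. It cannot simply be dropped, because (B1)--(B3) allow an attracting orbit of period two common to all the fibre maps. Condition (B4) is necessary for $G$ to be eventually uniformly expanding. By Lemma \ref{lem:vertical} below, the fibre derivative of $G$ exceeds $2$ whenever $\sigma$ is large. So (B4) also follows from expansion for finitely many values of $\sigma$, which is the type of hypothesis used in dimension one in \cite{CLM23}.
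\end{remark}

\subsection{Main Results}\label{sec:results}

Superscripts $+$ and $-$ denote maxima and minima over $\Sone$. Define
\[
\beta_1^*=\ell_1^-k_2^+,\qquad \beta_2^*=\ell_2^-k_1^+,\qquad \beta^*=\max\{\beta_1^*,\beta_2^*\}.
\]

\begin{maintheorem}\label{thm:existence}
Every $\hF\in\mathcal G^*$ has a $\sigma$-finite absolutely continuous invariant measure $\mu$, unique up to a constant factor. It is conservative, ergodic and equivalent to Lebesgue measure. It is finite if and only if $\beta^*<1$.
\end{maintheorem}

When $\mu$ is finite we normalize it, and we set
\[
\Cov_n(\varphi,\psi)=\int\varphi\cdot\psi\circ\hF^n\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu,\qquad
\bar\varphi_i=\int\varphi(\omega,(-1)^i)\,d\nu(\omega)-\int\varphi\,d\mu.
\]
We shall see that the density $h$ of $\mu$ on $H_i$ has a positive boundary value $h_i(\omega)$ at $x=0$. If $\beta_i^*>0$, define $Y_i(t)$, $Z_i(t,\omega)$ and $r_i(t)$ by
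\begin{equation}\label{eq:r}
Y_i'=-\int B_i(\omega,Y_i)\,d\nu(\omega),\quad Y_i(0)=\tfrac12,\qquad A_i(\omega,Z_i)=Y_i,\qquad r_i(t)=\int h_i(\omega)Z_i(t,\omega)\,d\omega .
\end{equation}
If $\beta_i^*=0$, put $r_i=0$. Let $r=r_1+r_2$, $\gamma_i(n)=\sum_{j\ge n}r_i(j)$ and $\gamma=\gamma_1+\gamma_2$. Finally let
\[
\Lambda_i(y)=\int y^{\ell_i(\omega)}d\omega,\qquad K_i(y)=\int y^{1/k_{3-i}(\omega)}d\omega .
\]

\begin{maintheorem}\label{thm:mixing}
Let $\hF\in\mathcal G^*$ with $0<\beta^*<1$. For all H\"older continuous $\varphi,\psi:\Sone\times I\to\mathbb R$,
\begin{equation}\label{eq:main}
\Cov_n(\varphi,\psi)=\bar\varphi_1\bar\psi_1\,\gamma_1(n)+\bar\varphi_2\bar\psi_2\,\gamma_2(n)+o(\gamma(n)).
\end{equation}
If $\beta_i^*>0$ then $\gamma_i(n)\asymp nK_i(\Lambda_i^{-1}(1/n))$. In particular
\begin{equation}\label{eq:size}
n^{1-1/\beta^*}(\log n)^{-1/2}\lesssim\gamma(n)\lesssim n^{1-1/\beta^*}(\log n)^{1/(2\beta^*)} .
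\end{equation}
If the global minima of the $\ell_i$ and the global maxima of the $k_i$ are non-degenerate, then
\[
\gamma(n)\asymp\big(\sqrt{\log n}/n\big)^{1/\beta^*-1}.
\]
\end{maintheorem}

For observables vanishing on the two boundary circles and with non-zero means, \eqref{eq:main} reads $\Cov_n\sim\gamma(n)\int\varphi\,d\mu\int\psi\,d\mu$. So $\gamma(n)$ is the optimal rate.

Theorem 2 of \cite{LR26} gives, on $\mathcal G$, the upper bound $n^{1-1/\beta}$ with $\beta=\max\{\ell_1^+k_2^+,\ell_2^+k_1^+\}$. Suppose for example that $k_i\equiv1$ and that the $\ell_i$ have range $[0.1,0.9]$, with non-degenerate minima. That bound is then $n^{-1/9}$, while $\gamma(n)\asymp n^{-9}(\log n)^5$. Question 4 of \cite{LR26} asks whether the fastest or the slowest maps govern the rate. The answer is the fastest at the fixed points and the slowest at the discontinuity.

A single zero of each $\ell_i$ is enough to make mixing faster than polynomial. In the next statement $p/(p+1)=1$ and $s^{1/p}=1$ when $p=\infty$.

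\begin{maintheorem}\label{thm:stretched}
Let $\hF\in\mathcal G^*$ with $\beta^*=0$, and let $p\in[2,\infty]$.
\begin{enumerate}
\item[(a)] Suppose that for both $i$ and all small $s>0$ the set $\{\ell_i\le s\}$ contains an arc of length $\gtrsim s^{1/p}$. This always holds for $p=2$. Then for H\"older $\varphi,\psi$ there is $c>0$ with $|\Cov_n(\varphi,\psi)|\lesssim\exp(-cn^{p/(p+1)})$.
\item[(b)] Suppose that $\Leb\{\ell_i\le s\}\lesssim s^{1/p}$ for some $i$. Then there are $C>0$ and Lipschitz $\varphi,\psi$ such that $|\Cov_n(\varphi,\psi)|\ge\exp(-Cn^{p/(p+1)})$ for infinitely many $n$.
\end{enumerate}
\end{maintheorem}

For real analytic $\ell_i$ both parts apply with $p=\min\{p_1,p_2\}$, where $p_i$ is the highest order of a zero of $\ell_i$. Mixing is exponential as soon as each $\ell_i$ vanishes on an arc.

Together with Lemma \ref{lem:criteria}(b), Theorems \ref{thm:existence}--\ref{thm:stretched} establish the conjecture of \cite{LR26} on critical points, with convexity relaxed as in that lemma. The conjecture assumes that $k_i$ or $\ell_{3-i}$ is constant, and this turns out to be unnecessary. Our last theorem addresses Question 2 of \cite{LR26}.

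\begin{maintheorem}\label{thm:limit}
Let $\hF\in\mathcal G^*$ with $\beta^*<1$, let $\varphi$ be H\"older with $\int\varphi\,d\mu=0$, and let $S_n=\sum_{j<n}\varphi\circ\hF^j$. If $\beta^*<1/2$, then $S_n/\sqrt n$ converges in law to a centred, possibly degenerate, Gaussian.

Suppose instead that $q=1/\beta^*\le2$, that $\hF$ is regular, and that the limits $w_i=\lim_{t\to\infty}r_i(t)/r(t)$ exist. Put $c_\pm=\sum_iw_i\max\{\pm\bar\varphi_i,0\}^q$ and assume $c_++c_->0$.
\begin{enumerate}
\item[(a)] If $q<2$ and $nr(d_n)=1$, then $S_n/d_n$ converges in law to a stable law of index $q$ and skewness $(c_+-c_-)/(c_++c_-)$.
\item[(b)] If $q=2$ and $d_n\to\infty$ satisfies $d_n^2=2(c_++c_-)n\int_1^{d_n}tr(t)\,dt$, then $S_n/d_n$ converges in law to $\mathcal N(0,1)$.
\end{enumerate}
\end{maintheorem}

\subsection{Earlier Work, Innovations, and Open Questions}\label{sec:context}

The closest antecedent of \cite{LR26} is Gou\"ezel's skew product \cite{Gou07}, which has one neutral curve with exponent $\alpha(\omega)$ and no singularity. Gou\"ezel found that the return time tail has order $(\sqrt{\log n}/n)^{1/\alpha_{\min}}$ and deduced limit laws. He assumed $|F'|\ge4$, a unique minimum of finite order, and $\alpha_{\max}<\min\{1,\frac32\alpha_{\min}\}$. The idea of averaging the drift over the base is his. Our theorems apply to his maps without these restrictions. A polynomial upper bound for their correlations appears in \cite{UV25}, and sharp results for a related family with constant exponent appear in \cite{EMV21}.

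For independent choices of maps with one neutral point, the dominance of the fastest map was shown in \cite{BBD14}, with exact asymptotics for two maps in \cite{BB16} and sharp tails for three model distributions in \cite{BBR19}. Bose, Quas and Tanzi \cite{BQT21} allowed exponents larger than one and obtained the rate $n^{1-1/\alpha_{\min}+\eps}$. Quenched upper bounds for random Pikovsky and Grossmann--Horner maps are proved in \cite{MR24}. The one-dimensional doubly intermittent maps, including those with critical points, and the two-step inducing scheme come from \cite{CLM23}. We use that scheme as adapted in \cite{LR26}.

Our argument has three main ingredients. First, we estimate inverse branches in the coordinate $\log y$, in which the derivative at a critical or singular point is of order one. Measuring fibre distortion by logarithmic length goes back at least to \cite{BQT21}. Here it also controls the horizontal direction, so the base need not dominate the fibres. Secondly, we follow orbits with the clock of the averaged equation \eqref{eq:r} and use exponential concentration on short blocks. This needs no information on the shape of $\ell_i$ near its minimum. Thirdly, we combine the operator renewal theory of Sarig and Gou\"ezel \cite{Sar02,Gou04}, in the form given in \cite{BMT21}, with mixing of the base during a single excursion. This gives \eqref{eq:main} with no condition on the supports of the observables.

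Some cases are left open. We do not treat limit laws when $\beta^*\ge1/2$ and $c_++c_-=0$, nor the quenched problem (Question 5 of \cite{LR26}). Also, the two parts of Theorem \ref{thm:stretched} need not match for irregular zero sets.

\begin{question}
What is the rate of mixing when the zero set of $\ell_i$ is a Cantor set of positive measure?
\end{question}

\subsection{Overview of the proofs of the main results}\label{sec:overview}

Let $\bH=H_2$. The first return time to $\bH$ is $\tau=\sigma+\sigma\circ G$, and the first return map is $T_\bH=G^2$. We put the origin of $\Sone$ at a fixed point of $F$ and regard $H_1,H_2$ as planar domains by cutting along $\omega=0$.

\begin{proposition}\label{pro:GM}
The map $T_\bH$ is full branch Gibbs--Markov. The function $\tau$ is constant on partition elements and takes every value $\ge2$. There is $\vartheta<1$ such that two points with separation time $m\ge1$ have $\hF$-orbits which are $O(\vartheta^m)$-close up to time $\tau$.

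The map $\hF$ preserves a conservative ergodic $\sigma$-finite measure $\mu$ equivalent to Lebesgue measure, with total mass $\sum_{n\ge0}\mu(\sigma>n)$. The logarithm of its density is Lipschitz on each $H_i$. The restriction of $\mu$ to $H_1\cup H_2$ is $G$-invariant, and
\begin{equation}\label{eq:indep}
\mu(\sigma=a,\ \sigma\circ G=b)\lesssim\mu(\sigma=a)\,\mu(\sigma=b).
\end{equation}
\end{proposition}

\begin{proposition}\label{pro:tail}
Suppose $\beta_i^*>0$. Then $r_i(t)\asymp K_i(\Lambda_i^{-1}(1/t))$, and the right hand side is regularly varying of index $-1/\beta_i^*$. If $\hF$ is regular, so is $r_i$ itself. Moreover $r_i(t+1)\sim r_i(t)$ and
\begin{equation}\label{eq:rsize}
t^{-1/\beta_i^*}(\log t)^{-1/2}\lesssim r_i(t)\lesssim t^{-1/\beta_i^*}(\log t)^{1/(2\beta_i^*)} .
\end{equation}
Inside $H_i$, the sets $\{\sigma>n\}$ and $\{|x|<Z_i(n,\omega)\}$ differ by a set of measure $o(r_i(n))$. Consequently $\mu(H_i\cap\{\sigma>n\})\sim r_i(n)$.
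\end{proposition}

\begin{proposition}\label{pro:zero}
Suppose $\beta_i^*=0$.
\begin{enumerate}
\item[(a)] If $\ell_i$ satisfies the condition in Theorem \ref{thm:stretched}(a), then $\mu(H_i\cap\{\sigma>n\})\lesssim\exp(-cn^{p/(p+1)})$.
\item[(b)] If $\ell_i$ satisfies the condition in Theorem \ref{thm:stretched}(b), then for each $\eps>0$ there is $C$ with the following property. For large $n$ and all $\omega$ outside a set of measure $\eps$, every $(\omega,x)\in H_i$ with $|x|\le3\exp(-Cn^{p/(p+1)})$ has $|T^n_\omega(x)|>1/2$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{pro:cor}
Suppose $0<\beta^*<1$, and let $\varphi,\psi$ be H\"older with zero mean. Put
\[
I_i(l,n)=\int_{H_i\cap\{\sigma>l+n\}}\varphi\circ\hF^l\cdot\psi\circ\hF^{l+n}\,d\mu .
\]
\begin{enumerate}
\item[(a)] There is $\rho>1/\beta^*-1$ such that $\Cov_n(\varphi,\psi)=\sum_i\sum_{l\ge0}I_i(l,n)+O(n^{-\rho})$.
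\item[(b)] If $\beta_i^*>0$ and $\eps>0$, then $I_i(l,n)=(\bar\varphi_i\bar\psi_i+o(1))\,r_i(l+n)$ as $n\to\infty$, uniformly for $\eps n\le l\le n/\eps$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{pro:induced}
Under the hypotheses of the second part of Theorem \ref{thm:limit}, the function $\Phi=\sum_{l<\tau}\varphi\circ\hF^l$ on $\bH$ satisfies $\mu(\pm\Phi>t)=(c_\pm+o(1))r(t)$. Also $\mu(\tau>t)\sim r(t)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:existence} assuming the propositions]
Existence is part of Proposition \ref{pro:GM}. Uniqueness holds for every conservative ergodic non-singular map \cite[Theorem 1.5.6]{Aar97}. If $\beta_i^*=0$, the series $\sum_n\mu(H_i\cap\{\sigma>n\})$ converges by Proposition \ref{pro:zero}(a) with $p=2$. If $\beta_i^*>0$, then by Proposition \ref{pro:tail} it converges exactly when $\beta_i^*<1$. Note that the lower bound in \eqref{eq:rsize} is not summable when $\beta_i^*=1$.
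\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixing} assuming the propositions]
If $\beta_i^*>0$, Karamata's theorem \cite{BGT87} and Proposition \ref{pro:tail} give $\gamma_i(n)\asymp nr_i(n)$, and \eqref{eq:size} follows. In the non-degenerate case Laplace's method gives $\Lambda_i(y)\asymp y^{\ell_i^-}|\log y|^{-1/2}$ and $K_i(y)\asymp y^{1/k_{3-i}^+}|\log y|^{-1/2}$. Hence $\Lambda_i^{-1}(1/n)\asymp(\sqrt{\log n}/n)^{1/\ell_i^-}$, which yields the stated order.

To prove \eqref{eq:main} we may assume that both means vanish. By \eqref{eq:size}, the error in Proposition \ref{pro:cor}(a) is $o(\gamma(n))$. If $\beta_i^*=0$, then $\sum_lI_i(l,n)=o(\gamma(n))$ by Proposition \ref{pro:zero}(a). If $\beta_i^*>0$, then $|I_i(l,n)|\lesssim r_i(l+n)$. For large $n$, the sum of $r_i(l+n)$ over $l<\eps n$ and $l>n/\eps$ is at most $C(\eps+\eps^{1/\beta_i^*-1})\gamma_i(n)$. We apply Proposition \ref{pro:cor}(b) to the other values of $l$ and let $\eps\to0$.
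\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stretched} assuming the propositions]
A non-negative $C^2$ function is at most quadratic near a zero, so the condition in (a) holds for $p=2$. Proposition \ref{pro:zero}(a) gives $\mu(\tau>n)\le\mu(\sigma>n/2)\lesssim\exp(-cn^{p/(p+1)})$. For an aperiodic Young tower, a tail $O(\exp(-cn^\alpha))$ with $0<\alpha\le1$ implies correlations $O(\exp(-c'n^\alpha))$ for observables which are H\"older in the symbolic metric; see \cite{You99} for $\alpha=1$ and \cite{Gou06} in general. By Proposition \ref{pro:GM} this proves (a).

For (b), let $\psi=\max\{0,\frac12-|x|\}$. Take $\eps$ small, take $C$ from Proposition \ref{pro:zero}(b), and put $\delta_n=\exp(-Cn^{p/(p+1)})$. Let $\varphi_n=\max\{0,\delta_n-\big||x|-2\delta_n\big|\}$ on $H_i$, and $\varphi_n=0$ elsewhere. For large $n$ the Lipschitz norms of the $\varphi_n$ are bounded, and
\[
\int\varphi_n\,d\mu\asymp\delta_n^2,\qquad \int\varphi_n\cdot\psi\circ\hF^n\,d\mu\lesssim\eps\delta_n^2,
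\]
with constants independent of $\eps$. For small $\eps$ we get $|\Cov_n(\varphi_n,\psi)|\gtrsim\delta_n^2$. So the functionals $\delta_n^{-3}\Cov_n(\cdot,\psi)$ have unbounded norms on the space of Lipschitz functions. By the Banach--Steinhaus theorem they are unbounded at some $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit} assuming the propositions]
We use \cite[Theorem 3.1]{Gou07}. It applies to an ergodic map with a Gibbs--Markov first return map, provided the Lipschitz constants of $\Phi$ on the partition elements are summable against the measures of these elements. For bounded $\varphi$ it gives the central limit theorem if $\tau\in L^2$. It gives the conclusions (a) and (b) if $r$ is regularly varying of index $-q$, the tails are as in Proposition \ref{pro:induced}, and, when $q=2$, $\int_1^\infty tr(t)\,dt=\infty$. Its hypotheses on maximal partial sums hold because these sums are bounded by $\|\varphi\|_\infty\tau$.

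By Proposition \ref{pro:GM}, the Lipschitz constants in a suitable symbolic metric are $O(\tau)$, and $\tau$ is integrable. The remaining conditions follow from Propositions \ref{pro:tail}, \ref{pro:zero}(a) and \ref{pro:induced}.
\end{proof}

\section{Markov Partition and Expansivity}\label{sec:markov}

\subsection{Construction of the partition}

From now on we usually fix $i$ and omit it, writing $\ell=\ell_i$, $k=k_{3-i}$, $A=A_i$, $B=B_i$. Put $g_\omega(y)=y+B(\omega,y)$. Primes on $A$, $B$ and $g$ denote derivatives in the fibre variable. For a point of $H_i$ let $z=|x|$ and
\[
\omega_j=F^j\omega,\qquad y_1=A(\omega,z),\qquad y_{j+1}=g_{\omega_j}(y_j).
\]
Then $\sigma=\min\{j\ge1:y_{j+1}>1\}$, and for $1\le j\le\sigma$ the $j$-th iterate is at distance $y_j$ from the circle $x=(-1)^i$. We discard the null set of orbits which hit $x=0$.

By the implicit function theorem, $H_i=\{0<z<\zeta_i(\omega)\}$ for a $C^2$ function $\zeta_i:\Sone\to(0,1)$. Hence there is $y^*<1$ such that $z\le y^*$, $y_j\le y^*$ for $j<\sigma$, and $y_\sigma\ge1-y^*$. By (B2) and compactness, the bounds in (B3) hold for all $0<y,z\le y^*$, with $1+|\log|$ in place of $|\log|$.

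The sequence $y_j$ increases, and $B$ is bounded below on $\Sone\times[\delta,y^*]$ for each $\delta>0$. So $\sigma$ is finite, almost every orbit enters $H_1\cup H_2$, and
\begin{equation}\label{eq:few}
\#\{1\le j\le\sigma:\ y_j\ge\delta\}\le M(\delta)
\end{equation}
for a constant $M(\delta)$.

A \emph{cylinder of generation $n$} is a component of $\Sone\setminus F^{-n}(0)$. It is mapped by $F^n$ onto $(0,1)$ with bounded distortion. Fix such a cylinder $\Omega$ and a point $(\omega',z')\in H_{3-i}$. Take the preimage $\omega\in\Omega$ of $\omega'$, put $y_n=1-z'$, and solve backwards for $y_{n-1},\dots,y_1,z$. All the $y_j$ lie in $(0,1)$, so the resulting point is in $H_i$ and has $\sigma=n$. Thus $G$ maps
\[
H_i\cap\{\sigma=n,\ \omega\in\Omega\}
\]
diffeomorphically onto $H_{3-i}$. These sets partition $H_1\cup H_2$ modulo null sets. It follows that $T_\bH$ is full branch and that $\tau$ takes every value $\ge2$.

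\subsection{Vertical expansion}

The derivatives in logarithmic coordinates are $D_0=zA'(\omega,z)/y_1$ and $D_j=y_jg'_{\omega_j}(y_j)/y_{j+1}$ for $1\le j<\sigma$. Put
\[
e_j=\ell(\omega_j)\,y_j^{\ell(\omega_j)},\qquad \Delta_j=B(\omega_j,y_j)=y_{j+1}-y_j .
\]
Note that $\sum_{j<\sigma}\Delta_j<1$.

\begin{lemma}\label{lem:vertical}
Assume (B1)--(B3). Then $D_0\asymp1$, $g'_{\omega_j}(y_j)\asymp1$, and for $1\le j\le m<\sigma$,
\begin{equation}\label{eq:prod}
D_j\cdots D_m\gtrsim\exp\big(c(e_j+\dots+e_m)\big).
\end{equation}
In particular the fibre derivative of $G$ is $\gtrsim1/z$.
\end{lemma}

\begin{proof}
The estimate for $D_0$ is in (B3). Integrating the lower bound for $B''$ gives
\[
yB'-B=\int_0^ytB''(\omega,t)\,dt\ge c\,\ell y^{1+\ell}-Cy^{2+\ell}.
\]
So $B'>0$ for small $y$, and therefore $g'\asymp1$ on $(0,y^*]$. As $g_\omega(y)\asymp y$, we get $D_j\asymp1$ and
\[
D_j=1+\frac{y_jB'(\omega_j,y_j)-B(\omega_j,y_j)}{y_{j+1}}\ge1+ce_j-C\Delta_j .
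\]
Hence $\log D_j\ge ce_j-C\Delta_j$ with new constants. Summing gives \eqref{eq:prod}. The fibre derivative of $G$ equals $(y_\sigma/z)D_0\cdots D_{\sigma-1}$, and $y_\sigma\ge1-y^*$.
\end{proof}

By \eqref{eq:few}, $z\to0$ uniformly as $\sigma\to\infty$. This justifies the claim made in Remark \ref{rem:B4}.

\begin{proof}[Proof of Lemma \ref{lem:criteria}]
The ratio $R=(1-x^2)\partial_xT_\omega/(1-T_\omega^2)$ is the derivative of $T_\omega$ in the metric $dx/(1-x^2)$. By (B3), $R\asymp1/|x|$ near $x=0$. So \eqref{eq:hyp} and compactness give $R\ge\lambda>1$ on $H_1\cup H_2$, and $R\ge1$ elsewhere. On $H_1\cup H_2$ this metric is comparable to the Euclidean one, and (B4) follows. By symmetry it is enough to check \eqref{eq:hyp} on the left branch.

(a) If $T_\omega$ is convex on $(-1,x]$, then $\partial_xT_\omega(x)\ge(1+T_\omega(x))/(1+x)$. Also $1-x>1-T_\omega(x)$. Multiplying these gives \eqref{eq:hyp}.

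(b) The argument in (a) covers $x\notin U_{-0}$. If $k_1(\omega)\le1$, the sign condition in \eqref{eq:normal} makes the whole branch convex, so it covers all $x$. If $k_1(\omega)>1$, the same condition makes $A_2$ convex in $z=|x|$ on $U_{-0}$. Then $zA_2'\ge A_2$, and for $z\le2/5$,
\[
(1-z^2)A_2'\ge\frac{1-z^2}{z}A_2>2A_2>A_2(2-A_2)=1-T_\omega(x)^2.
\]

(c) A diffeomorphism with non-positive Schwarzian derivative does not contract cross-ratios \cite[Chapter IV]{dMvS93}. So it does not contract from the hyperbolic metric of $(-1,0)$ to that of $(-1,1)$. On $(-1,0)$ the first metric is strictly larger than the second.

(d) On the left branch,
\[
\frac{1+T_\omega(x)}{1-T_\omega(x)}=\frac{1+x}{1-x}\Big(1+\frac{(1+x)^{\ell_1}}{|x|^{k_1}}\Big).
\]
The last factor has positive derivative, so taking logarithmic derivatives gives \eqref{eq:hyp}. The same identity gives (B2). Finally,
\[
B_1=\frac{(2-y)\,y^{1+\ell_1}}{2(1-y)^{k_1}+y^{1+\ell_1}},\qquad A_2=\frac{2(1+z)\,z^{k_1}}{2z^{k_1}+(1-z)^{1+\ell_1}} .
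\]
Thus $B_1\sim y^{1+\ell_1}$, $B_1''=\ell_1(1+\ell_1)y^{\ell_1-1}+O(y^{\ell_1})$, $A_2\sim2z^{k_1}$ and $zA_2'/A_2\to k_1$. The other bounds in (B3) follow by differentiating these formulas.
\end{proof}

\section{Distortion Estimates}

\begin{lemma}\label{lem:dist}
Let $\Psi:H_{3-i}\to H_i$ be an inverse branch of $G$ with return time $n$. The maps $\hF^j\circ\Psi$, $0\le j\le n$, and the function $\log|\det D\Psi|$ are Lipschitz, with a constant independent of $\Psi$ and $j$.
\end{lemma}

\begin{proof}
The domain is the region under the graph of a positive $C^1$ function on $[0,1]$, so it suffices to bound derivatives. Put $v_0=\log z$ and $v_j=\log y_j$. A dot denotes differentiation along a unit vector at a point of $H_{3-i}$. Then $|\dot\omega_j|\le\theta^{j-n}$ and $|\dot v_n|\lesssim1$. Since $y_{j+1}\lesssim y_j$, $y_n\gtrsim1$ and $y_1\asymp z^{k(\omega)}$, we have
\begin{equation}\label{eq:v}
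1+|v_j|\lesssim n-j+1\qquad(0\le j\le n).
\end{equation}
Differentiating the recursion and using (B3) and \eqref{eq:v},
\begin{equation}\label{eq:rec}
\dot v_{j+1}=D_j\dot v_j+O\big((n-j+1)\theta^{j-n}\big)\qquad(0\le j<n).
\end{equation}
Let $E_{j,m}=\exp(-c(e_j+\dots+e_m))$, with $c$ as in \eqref{eq:prod}. Solving \eqref{eq:rec} backwards gives, for $1\le j<n$,
\[
|\dot v_j|\lesssim E_{j,n-1}+\sum_{m=j}^{n-1}(n-m+1)\theta^{m-n}E_{j,m}.
\]
We have $E_{j,m}\le1$. Also $\sum_{j=1}^me_jE_{j,m}\le\int_0^\infty e^{-ct}dt$, because the sum is a lower Riemann sum. Therefore
\begin{equation}\label{eq:sum}
\max_{0\le j\le n}|\dot v_j|\lesssim1,\qquad \sum_{j=1}^{n-1}e_j|\dot v_j|\lesssim1,
\end{equation}
where the case $j=0$ follows from \eqref{eq:rec} and $D_0\asymp1$. Since $|\dot y_j|\le|\dot v_j|$ and $|\dot z|\le|\dot v_0|$, this proves the first assertion.

Next,
\[
-\log|\det D\Psi|=\sum_{j=0}^{n-1}\log|F'(\omega_j)|+\log A'(\omega,z)+\sum_{j=1}^{n-1}\log g'_{\omega_j}(y_j).
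\]
By (B3) and Lemma \ref{lem:vertical}, $|zA''/A'|\lesssim1$ and $|y_jg''/g'|\lesssim e_j+\Delta_j$. The $\omega$-derivatives of $\log A'$ and $\log g'$ are $O(1+|v_0|)$ and $O(1+|v_j|)$. So the derivative of the right hand side is bounded by a constant times
\[
|\dot v_0|+\sum_{j=1}^{n-1}(e_j+\Delta_j)|\dot v_j|+\sum_{j=0}^{n-1}(n-j+1)\theta^{j-n}.
\]
This is $O(1)$ by \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:GM}]
The derivative of an inverse branch of $G$ is a triangular matrix, and its off-diagonal entry is bounded by Lemma \ref{lem:dist}. In a product of $m$ consecutive such matrices, the diagonal entries are $O(\theta^{-m})$ and $O(\lambda^{-m})$ by (B1) and (B4). Applying these bounds to the partial products shows that the off-diagonal entry is $O(m\min\{\theta,\lambda\}^{-m})$. So the inverse branches of $G^m$ have Lipschitz constants $O(\vartheta^m)$ for some $\vartheta<1$. By Lemma \ref{lem:dist} and summation of a geometric series, their log-Jacobians are uniformly Lipschitz. With Section \ref{sec:markov}, this proves the first paragraph of the proposition.

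A full branch Gibbs--Markov map has a unique absolutely continuous invariant probability measure, which is ergodic \cite[Theorem 3.13]{Alv20}. The push-forwards of Lebesgue measure under the iterates of $T_\bH$ have uniformly log-Lipschitz densities. By the Arzel\`a--Ascoli theorem applied to their averages, the invariant density $h$ is log-Lipschitz. Pushing it forward by $G$ defines a log-Lipschitz density on $H_1$, again denoted by $h$. The measure $h\Leb$ on $H_1\cup H_2$ is $G$-invariant, and bounded distortion gives \eqref{eq:indep}.

The usual formula $\mu=\sum_{n\ge0}\hF^n_*(h\Leb|_{\{\sigma>n\}})$ defines an absolutely continuous invariant measure which extends $h\Leb$ and has the stated mass. Almost every orbit enters $\bH$, so $\mu$ is $\sigma$-finite, conservative and ergodic. Finally, $\hF$ maps $H_1$ and $H_2$ onto the two open halves of the cylinder by local diffeomorphisms. Hence $\mu$ is equivalent to Lebesgue measure.
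\end{proof}

\section{Tail Estimates}

\subsection{Estimates for the base map}

The density of $\nu$ is positive and Lipschitz. We use two standard properties of $C^2$ expanding circle maps. The first is exponential mixing \cite{Bal00}: there is $\kappa<1$ such that
\begin{equation}\label{eq:BV}
\Big|\int f\cdot u\circ F^n\,d\omega-\int f\,d\omega\int u\,d\nu\Big|\lesssim\kappa^n\|f\|_{BV}\|u\|_{L^1}.
\end{equation}
The second is concentration \cite{CG12}: for $\alpha$-H\"older $f$,
\begin{equation}\label{eq:conc}
\nu\Big\{\Big|\sum_{j<n}f(\omega_j)-n\int f\,d\nu\Big|>t\Big\}\le C\exp\Big(-\frac{ct^2}{n\|f\|_{C^\alpha}^2}\Big).
\end{equation}
We also need a bound which is uniform over small targets.

\begin{lemma}\label{lem:visits}
There are $c,C>0$ such that, for every arc $J$ and every $n$,
\[
\nu\big\{\#\{0\le j<n:\omega_j\in J\}\le cn|J|\big\}\le Ce^{-cn|J|}.
\]
\end{lemma}

\begin{proof}
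The arc $J$ contains a cylinder $J'$ with $|J'|\asymp|J|$ and generation $O(1+\log(1/|J|))$. Choose an integer $N\asymp1/|J|$ larger than this generation, and let $S=\sum_{j<N}1_{J'}\circ F^j$. Then $\int S\,d\nu\asymp1$. By \eqref{eq:BV},
\[
\int S^2d\nu\le(N\nu(J'))^2+CN\nu(J')\lesssim1 .
\]
By the Cauchy--Schwarz inequality, $E=\{S>0\}$ has measure $\gtrsim1$. It is a union of cylinders of generation $2N$. By bounded distortion, $F^{-2Nm}E$ has conditional probability at least some fixed $p_0>0$ in every cylinder of generation $2Nm$. So the number of visits to $J$ stochastically dominates a binomial variable with parameters $\lfloor n/2N\rfloor$ and $p_0$. Chernoff's bound completes the proof.
\end{proof}

\subsection{The averaged orbit}

In this subsection and the next we assume $\ell^->0$. Let $f$ be a $C^2$ function on $\Sone$ and let $w\asymp1$ be a weight. As $y\to0$,
\begin{equation}\label{eq:laplace}
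y^{f^-}|\log y|^{-1/2}\lesssim\int w\,y^{f}\,d\omega\lesssim y^{f^-},
\end{equation}
because $f-f^-$ is at most quadratic near a minimum. The integral is regularly varying of index $f^-$. Indeed, its logarithmic derivative with respect to $\log y$ is the mean of $f$ for the probability measure proportional to $wy^fd\omega$, and this mean tends to $f^-$. These remarks apply to $\Lambda$ and $K$.

Let $\bar B(y)=\int B(\omega,y)\,d\nu\asymp y\Lambda(y)$ and $\Theta(y)=\int_y^{1/2}dt/\bar B(t)$, so that $Y=\Theta^{-1}$. For $t\ge y$ we have $(t/y)^{\ell^-}\le\Lambda(t)/\Lambda(y)\le(t/y)^{\ell^+}$. Hence $\Theta(y)\asymp1/\Lambda(y)$ for small $y$. Together with \eqref{eq:laplace} this gives, for large $t$,
\begin{equation}\label{eq:Y}
Y(t)\asymp\Lambda^{-1}(1/t),\qquad -\frac{tY'(t)}{Y(t)}\asymp1,\qquad t^{-1/\ell^-}\lesssim Y(t)\lesssim\Big(\frac{\sqrt{\log t}}{t}\Big)^{1/\ell^-}.
\end{equation}
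From (B3) and $A(\omega,Z)=Y$ we then obtain
\begin{equation}\label{eq:Z}
Z(t,\omega)\asymp Y(t)^{1/k(\omega)},\qquad |\partial_t\log Z|\lesssim1/t,\qquad|\partial_\omega\log Z|\lesssim\log t .
\end{equation}

\subsection{Escape times}

\begin{lemma}\label{lem:escape}
Let $0<\eps<1/2$. There are sets $\Omega_n\subset\Sone$, whose complements have measure $O(n^{-a})$ for every $a$, such that for large $n$ and $\omega\in\Omega_n$,
\[
y_1\le Y((1+\eps)n)\ \Longrightarrow\ \sigma>n,\qquad\qquad y_1\ge Y((1-\eps)n)\ \Longrightarrow\ \sigma\le n .
\]
\end{lemma}

\begin{proof}
For integers $w\in[\sqrt n,2n]$ put $f_w(\omega)=B(\omega,Y(w))/\bar B(Y(w))$. Then $\int f_w\,d\nu=1$. By (B3), \eqref{eq:laplace} and \eqref{eq:Y}, $\|f_w\|_{C^1}\lesssim(\log n)^{3/2}$. Let $L=\lfloor n^{1/4}\rfloor$ and fix an arc $J$ on which $\ell\le\frac32\ell^-$. Define $\Omega_n$ by two requirements:
\begin{enumerate}
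\item[(i)] $\big|\sum_{j=s}^{s+L-1}f_w(\omega_j)-L\big|\le\eps L/8$ for all $1\le s\le n$ and all $w$ as above;
\item[(ii)] $\omega_j\in J$ for at least $n^{4/5}$ values of $j\in[(1-\eps/2)n,n]$.
\end{enumerate}
By \eqref{eq:conc} and Lemma \ref{lem:visits}, the complement of $\Omega_n$ has measure $O(n^2\exp(-c\eps^2L/(\log n)^3))$.

Let $\omega\in\Omega_n$ and $W_j=\Theta(y_j)$. The terms $o(1)$ below are uniform as $n\to\infty$. By (B3), both $|\partial_y\log B|$ and $|\partial_y\log\bar B|$ are $O(1/y)$. If $\sqrt n/2\le W_j\le2n$, then $y_{j+1}/y_j=1+o(1)$, and so
\begin{equation}\label{eq:step}
W_j-W_{j+1}=(1+o(1))\frac{B(\omega_j,y_j)}{\bar B(y_j)}=O(\sqrt{\log n}).
\end{equation}
Suppose that $s\le n$ and $\sqrt n\le W_s\le2n$, and put $w=\lceil W_s\rceil$. By induction from \eqref{eq:step}, $|W_j-w|=O(L\sqrt{\log n})=o(w)$ for $s\le j\le s+L$. By \eqref{eq:Y}, $y_j/Y(w)=1+o(1)$ for these $j$. So the middle expression in \eqref{eq:step} equals $(1+o(1))f_w(\omega_j)$, and (i) gives
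\begin{equation}\label{eq:block}
(1-\eps/4)L\le W_s-W_{s+L}\le(1+\eps/4)L .
\end{equation}

For fixed $\omega$, the time $\sigma$ is a non-increasing function of $y_1$. It is therefore enough to treat $W_1=(1\pm\eps)n$.

If $W_1=(1+\eps)n$, we apply \eqref{eq:block} to $\lceil n/L\rceil$ consecutive blocks. Throughout them $W_j\ge(1+\eps)n-(1+\eps/4)(n+L)\ge\eps n/2$. Hence $y_{n+1}<1/2$ and $\sigma>n$.

If $W_1=(1-\eps)n$, then \eqref{eq:block} shows that $W_j$ falls below $\sqrt n$ before time $(1-\eps/2)n$. From then on $y_j\ge Y(\sqrt n)\gtrsim n^{-1/(2\ell^-)}$. Suppose that $\sigma>n$. Each visit counted in (ii) then increases $\log y_j$ by an amount $\gtrsim y_j^{3\ell^-/2}\gtrsim n^{-3/4}$. The total increase is $\gtrsim n^{1/20}$, whereas it can be at most $O(\log n)$. This contradiction shows that $\sigma\le n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:tail}]
Since $h_i\asymp1$, \eqref{eq:Y} and \eqref{eq:Z} give $r_i(t)\asymp K(Y(t))\asymp K(\Lambda^{-1}(1/t))$ and $r_i(t+1)\sim r_i(t)$. The functions $K$ and $\Lambda$ are regularly varying of indices $1/k^+$ and $\ell^-$, which gives the index $-1/\beta_i^*$. The bounds \eqref{eq:rsize} follow from \eqref{eq:laplace} and \eqref{eq:Y}.

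If $\hF$ is regular, there are continuous positive functions $a,b$ with $A\sim az^k$ and $B\sim by^{1+\ell}$ uniformly. Then $\bar B\sim y\int by^\ell d\nu$ is regularly varying of index $1+\ell^-$. By Karamata's theorem $Y$ is regularly varying of index $-1/\ell^-$. Hence $r_i(t)\sim\int h_i\,a^{-1/k}Y(t)^{1/k}d\omega$ is regularly varying.

By Lemma \ref{lem:escape}, over $\Omega_n$ the symmetric difference in the statement is contained in
\[
\{Z((1+\eps)n,\omega)\le z\le Z((1-\eps)n,\omega)\}.
\]
By \eqref{eq:Z} this set has measure at most $C\eps r_i(n)$, with $C$ independent of $\eps$. By \eqref{eq:rsize} the complement of $\Omega_n$ contributes $o(r_i(n))$. We now let $\eps\to0$. Finally, $h$ is Lipschitz and $Z(n,\cdot)\to0$ uniformly, so $\mu(H_i\cap\{z<Z(n,\omega)\})\sim r_i(n)$.
\end{proof}

\subsection{Vanishing exponents}

\begin{proof}[Proof of Proposition \ref{pro:zero}]
Let $u=Mn^{p/(p+1)}$, where $M$ is to be chosen. Note that $nu^{-1/p}=M^{-1-1/p}u$.

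(a) The set $\{y_1<e^{-u}\}$ has measure $O(e^{-u/k^+})$. Let $J\subset\{\ell\le1/u\}$ be an arc with $|J|\gtrsim u^{-1/p}$. Suppose that $y_1\ge e^{-u}$ and $\sigma>n$. Each $j\in[1,n]$ with $\omega_j\in J$ increases $\log y_j$ by an amount $\gtrsim y_j^{\ell(\omega_j)}\ge e^{-1}$. So there are at most $Cu$ such $j$. On the other hand $n|J|\gtrsim M^{-1-1/p}u$. For small $M$, Lemma \ref{lem:visits} shows that these $\omega$ form a set of measure $O(e^{-cu})$.

(b) The hypothesis gives $\Lambda(e^{-u})=\int_0^\infty ue^{-us}\Leb\{\ell\le s\}\,ds\lesssim u^{-1/p}$. Suppose that $y_1\le e^{-2u}$ and that $y_j>e^{-u}$ for some $j\le n$. Summing the increments of $\log y$ up to the first such $j$ gives
\[
u\lesssim\sum_{m=1}^{n}e^{-u\ell(\omega_m)} .
\]
By Markov's inequality, the $\omega$ satisfying this form a set of measure $\lesssim nu^{-1-1/p}=M^{-1-1/p}$. This is less than $\eps$ for large $M$. It remains to choose $C$ so that $z\le3\exp(-Cn^{p/(p+1)})$ implies $y_1\le e^{-2u}$, which is possible because $y_1\lesssim z^{k^-}$.
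\end{proof}

\section{Correlations and Induced Observables}

\subsection{Reduction to a single excursion}

\begin{proof}[Proof of Proposition \ref{pro:cor}(a)]
Choose $q'\in(1,1/\beta^*)$, $q'\ne2$, so close to $1/\beta^*$ that
\[
\rho:=\min\{q',2q'-2\}>1/\beta^*-1 .
\]
By Propositions \ref{pro:tail} and \ref{pro:zero}(a), $\mu(\sigma>n)$ and $\mu(\tau>n)$ are $O(n^{-q'})$. We use the elementary fact that the convolution of an $O(n^{-q'})$ sequence with an $O(n^{-\rho})$ sequence is $O(n^{-\rho})$.

Let $\mathcal P$ and $\mathcal R$ be the transfer operators of $\hF$ and $T_\bH$ with respect to $\mu$, and put $\mathcal T_jf=1_\bH\mathcal P^j(1_\bH f)$. Let $\|\cdot\|$ be the Lipschitz norm on $\bH$ for a symbolic metric. By Proposition \ref{pro:GM} we can choose this metric so that the functions $\varphi\circ\hF^l$, $l<\tau$, are uniformly Lipschitz on partition elements. The renewal theorem for aperiodic Gibbs--Markov first return maps (\cite[Theorem 1.1]{Gou04}, in the form of \cite[Section 4]{BMT21}) states that
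\begin{equation}\label{eq:renewal}
\mathcal T_jf=u_j\int_\bH f\,d\mu+\mathcal E_jf,\qquad u_j=1+\sum_{m>j}\mu(\tau>m),\qquad\|\mathcal E_j\|=O(j^{-\rho}).
\end{equation}
On $\bH$ define $V_a=1_{\{\tau\ge a\}}\varphi\circ\hF^{\tau-a}$ for $a\ge1$, and $W_b=1_{\{\tau>b\}}\psi\circ\hF^b$ for $b\ge0$. Splitting orbits at their first and last visits to $\bH$ during the times $1,\dots,n$ gives, as in \cite[Section 4]{BMT21},
\begin{equation}\label{eq:split}
\Cov_n(\varphi,\psi)=N_n+\sum_{a+j+b=n}\int_\bH\mathcal T_j(\mathcal RV_a)\,W_b\,d\mu,\qquad
N_n=\sum_{l\ge0}\int_{\{\tau>l+n\}}\varphi\circ\hF^l\cdot\psi\circ\hF^{l+n}d\mu .
\end{equation}
Bounded distortion gives $\|\mathcal RV_a\|\lesssim\mu(\tau\ge a)=O(a^{-q'})$, and clearly $\|W_b\|_{L^1}=O(b^{-q'})$. So the operators $\mathcal E_j$ contribute $O(n^{-\rho})$ to \eqref{eq:split}.

Let $v_a=\int V_a\,d\mu$ and $w_b=\int W_b\,d\mu$. Since $\varphi$ and $\psi$ have zero mean, $\sum v_a=\sum w_b=0$. Therefore
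\[
U_n:=\sum_{a+b\le n}v_aw_b=\sum_{a>n}v_a\sum_{b>n}w_b-\sum_{\substack{a,b\le n\\a+b>n}}v_aw_b
=O\Big(n^{2-2q'}+n^{-q'}\sum_{a=1}^na^{1-q'}\Big)=O(n^{-\rho}).
\]
In the double sum we used that one index exceeds $n/2$, and that if the other index equals $a$ then the first can take at most $a$ values. With $u_{-1}=0$ we have $u_m-u_{m-1}=O(m^{-q'})$. So the first term of \eqref{eq:renewal} contributes
\[
\sum_{a+j+b=n}u_jv_aw_b=\sum_{m=0}^n(u_m-u_{m-1})U_{n-m}=O(n^{-\rho}).
\]

It remains to decompose $N_n$. The terms with $l+n<\sigma$ give $\sum_lI_2(l,n)$. By $G$-invariance, those with $l\ge\sigma$ give $\sum_lI_1(l,n)$. The others satisfy $l<\sigma\le l+n<\tau$. At a given point there are at most $\min\{\sigma,\sigma\circ G\}$ of them, and there are none unless $\tau>n$. By \eqref{eq:indep} and the integrability of $\sigma$, they contribute at most a constant times
\[
\int_{\{\sigma>n/2\}}\sigma\circ G\,d\mu+\int_{\{\sigma\circ G>n/2\}}\sigma\,d\mu\lesssim\mu(\sigma>n/2)=O(n^{-\rho}).\qedhere
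\]
\end{proof}

\subsection{Mixing inside an excursion}

Write $\varphi_i(\omega)=\varphi(\omega,(-1)^i)$, and define $\psi_i$ in the same way.

\begin{proof}[Proof of Proposition \ref{pro:cor}(b)]
Let $N=l+n$ and $\delta>0$. By \eqref{eq:few}, $y_l$ and $y_N$ are less than $\delta$ on $\{\sigma>N+M(\delta)\}$. By Proposition \ref{pro:tail}, the set $H_i\cap\{N<\sigma\le N+M(\delta)\}$ has measure $o(r_i(N))$. Since $\delta$ is arbitrary, we may replace the integrand of $I_i(l,n)$ by $\varphi_i(\omega_l)\psi_i(\omega_N)$ with an error $o(r_i(N))$. With a further error of this size we may replace the domain by $\{z<Z(N,\omega)\}$ and the density $h$ by $h_i$. Thus
\[
I_i(l,n)=\int f\cdot(\varphi_i\cdot\psi_i\circ F^n)\circ F^l\,d\omega+o(r_i(N)),\qquad f=h_i\,Z(N,\cdot).
\]
Here $\int f\,d\omega=r_i(N)$. By \eqref{eq:Z}, $|f'|\lesssim f\log N$, so $\|f\|_{BV}\lesssim r_i(N)\log N$. By \eqref{eq:BV} the last integral equals
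\[
r_i(N)\Big(\int\varphi_i\cdot\psi_i\circ F^n\,d\nu+O(\kappa^l\log N)\Big).
\]
In the given range of $l$ the error tends to zero. Since $\nu$ is mixing, the remaining integral tends to $\bar\varphi_i\bar\psi_i$.
\end{proof}

\subsection{Tails of induced observables}

\begin{proof}[Proof of Proposition \ref{pro:induced}]
Let $\Phi_0=\sum_{l<\sigma}\varphi\circ\hF^l$ on $H_1\cup H_2$, so that $\Phi=\Phi_0+\Phi_0\circ G$. By \eqref{eq:few} and uniform continuity,
\[
\Phi_0=\sum_{l<n}\varphi_i(\omega_l)+o(n)\quad\text{uniformly on }H_i\cap\{\sigma=n\}.
\]
Fix $\eps>0$. By \eqref{eq:conc}, $|\Phi_0-n\bar\varphi_i|\le\eps n$ on $H_i\cap\{\sigma=n\}$ outside a subset of measure $O(e^{-cn})$. Since $|\Phi_0|\le\|\varphi\|_\infty\sigma$, only values $n\gtrsim t$ are relevant to the event $\{|\Phi_0|>t\}$. The corresponding exceptional sets have total measure $O(e^{-ct})$.

By Propositions \ref{pro:tail} and \ref{pro:zero}(a), $\mu(H_i\cap\{\sigma>t\})=(w_i+o(1))r(t)$, and $r$ is regularly varying of index $-q$. Letting $\eps\to0$ we obtain
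\[
\mu(H_i\cap\{\pm\Phi_0>t\})=\big(w_i\max\{\pm\bar\varphi_i,0\}^q+o(1)\big)\,r(t).
\]
By \eqref{eq:indep}, for each $\eps>0$ the set where both $|\Phi_0|$ and $|\Phi_0\circ G|$ exceed $\eps t$ has measure $O(r(t)^2)$. Hence the tails of the two summands of $\Phi$ add up, to within $o(r(t))$. This proves the first assertion. The same argument applied to $\tau=\sigma+\sigma\circ G$ proves the second.
\end{proof}

\end{document}
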